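\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\sv}[1]{\|#1\|}
\newcommand{\qsv}[1]{\|#1\|^{\square}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\Prob}{Prob}

\title{Cubical simplicial volume in dimension four and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that cubical and ordinary simplicial volume are not proportional in dimension~$4$, nor in any sufficiently large dimension. This answers a question of Gromov. We also compute the cubical simplicial volume of closed hyperbolic $4$-manifolds.
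\end{abstract}

\maketitle

\section{Introduction}

The fundamental class of a manifold can be assembled from singular simplices or from singular cubes. Minimising the total weight of the pieces gives simplicial volume~$\sv{\cdot}$ in the first case~\cite{vbc} and cubical simplicial volume~$\qsv{\cdot}$ in the second.

A question of Gromov is whether the quotient of these invariants depends only on the dimension~\cite[5.40]{gromov}. L\"oh and Plankl showed that it equals~$2$ for surfaces~\cite{LP}. L\"oh, Pagliantini and Waeber showed that it equals~$5$ for $3$-manifolds~\cite[Theorem~1.1]{LPW}. They left all higher dimensions open, including the value for hyperbolic manifolds~\cite[Question~6.18]{LPW}. To our knowledge, no further case has been decided since.

We determine the hyperbolic value in dimension~$4$ and show that the answer to Gromov's question is negative:

\begin{thm}\label{thm:four}
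Let $\vartheta := \arccos(1/3)$.
\begin{enumerate}
\item Every oriented closed hyperbolic $4$-manifold~$M$ satisfies
\[ \frac{\sv M}{\qsv M} = \frac{10\pi-24\vartheta}{2\pi-5\vartheta} = 14.587\ldots \]
\item If $M$ is a product of two oriented closed connected surfaces of genus at least~$2$, then $0<\sv M \leq 14\cdot\qsv M$.
\end{enumerate}
Hence, the two simplicial volumes are not proportional in dimension~$4$.
\end{thm}

In high dimensions, the quotient varies by a super-exponential factor:

\begin{thm}\label{thm:high}
There is a constant~$C$ such that the following hold for all~$n\geq4$.
\begin{enumerate}
\item Every oriented closed $n$-manifold~$M$ satisfies $\sv M \leq \pi^n\sqrt{n!}\cdot\qsv M$.
\item Every oriented closed hyperbolic $n$-manifold~$M$ satisfies
\[ \sv M \geq \frac{(2/\sqrt e)^n}{\pi n}\cdot\sqrt{n!}\cdot\qsv M. \]
\item There is an oriented closed connected $n$-manifold~$M$ with
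\[ 0<\sv M \leq (C\log n)^{3n/2}\cdot\qsv M. \]
\end{enumerate}
Hence, proportionality fails in all sufficiently large dimensions.
\end{thm}

As $\qsv M\leq\sv M$, the infimum of the quotient in dimension~$n$ is thus~$n^{o(n)}$, and the supremum is~$n^{n/2+o(n)}$. The previous general upper bound was Waeber's $(2^{n-1}+n!)/2$~\cite[Section~4.2]{LPW}. The threshold in the last sentence of Theorem~\ref{thm:high} is effective but very large, and we do not decide the dimensions from~$5$ up to this threshold.

The main task is to bound cubical simplicial volume from below more sharply than by counting the simplices in a triangulated cube. We proceed in four steps:
\begin{itemize}
\item We bound cocycles on cubes by means of two explicit subdivision chains (Section~\ref{sec:models}).
\item The $4$-cube consists of eight simplices and a cross-polytope. For products of surfaces, we show that the cross-polytope is worth at most six simplices (Section~\ref{sec:products}).
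\item In~$\hyp^4$, we show that the best cross-polytope is the regular ideal one, which is worth $6.587\ldots$ simplices (Section~\ref{sec:hyp}).
\item On the pseudomanifolds of Januszkiewicz and \'Swi\k{a}tkowski, we construct a fundamental cocycle that is small on all cubes (Section~\ref{sec:systolic}).
\end{itemize}

The upper bound for hyperbolic manifolds and the idea of averaging triangulations over the symmetries of the cube are taken from~\cite{LPW}. For products we rely on the work of Bucher-Karlsson~\cite{bucher}. The hyperbolic estimate adapts a concavity argument of Haagerup and Munkholm~\cite{HM}. The random retractions in the last step are in the spirit of Mineyev's averaging of geodesics~\cite{mineyev}.

\subsection*{Organisation of this article}
Section~\ref{sec:prelim} sets up the duality between cubes and cocycles. Sections~\ref{sec:models}--\ref{sec:systolic} carry out the four steps, and Section~\ref{sec:proofs} assembles the proofs of both theorems.

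\section{Simplicial volumes and cocycles}\label{sec:prelim}

\subsection{The two semi-norms}
All homology has real coefficients. For $\alpha\in H_n(Y)$, let $\sv\alpha$ be the infimum of the $\ell^1$-norms of the singular cycles representing~$\alpha$. Define $\qsv\alpha$ in the same way, using singular cubes modulo degenerate cubes and the canonical isomorphism between cubical and ordinary homology. Neither semi-norm increases under continuous maps. Their values on the fundamental class of a manifold~$M$ are $\sv M$ and~$\qsv M$, and $\qsv M\leq\sv M$~\cite[Corollary~4.7]{LPW}.

Let $v_n$ and $u_n$ be the volumes of the regular ideal simplex and of the regular ideal cube in~$\hyp^n$. No geodesic simplex has volume larger than~$v_n$, and $v_n\leq\pi/(n-1)!$~\cite{HM,thurston}.

\begin{thm}[hyperbolic manifolds]\label{thm:known}
An oriented closed hyperbolic manifold~$M$ of dimension~$n\geq2$ satisfies
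\[ \sv M=\frac{\vol(M)}{v_n}\quad\text{and}\quad \qsv M\leq\frac{\vol(M)}{u_n}. \]
\end{thm}

The equality is due to Gromov and Thurston~\cite{vbc,thurston}. The inequality is proved in~\cite[Theorem~6.13]{LPW} with $u_n$ replaced by the supremum~$v_n^\square$ of the volumes of straight cubes whose facets lie in hyperplanes. Compact regular cubes exhaust the ideal one, so $v_n^\square\geq u_n$.

\subsection{Alternating cocycles}
For a non-empty set~$V$, let $A_k(V):=\bigwedge^{k+1}\R[V]$ be the alternating chains of the full simplex on~$V$. They carry the usual boundary operator and the $\ell^1$-norm~$|\cdot|_1$ for the basis given by the $(k+1)$-subsets. This complex is acyclic in positive degrees. A \emph{$k$-cocycle on~$V$} is a linear form~$c$ on~$A_k(V)$ that vanishes on boundaries.

Let $\R[V]_0$ be the space of elements with coefficient sum zero. The $k$-cocycles correspond bijectively to the alternating $k$-forms on~$\R[V]_0$, via
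\begin{align*}
\overline c(d_1,\dots,d_k)&:=c(o\wedge d_1\wedge\dots\wedge d_k),\\
c(x_0,\dots,x_k)&=\overline c(x_1-x_0,\dots,x_k-x_0).
\end{align*}
By the cocycle condition, $\overline c$ does not depend on the point~$o\in V$.

Let $Y$ be a connected CW-complex, let $\pi_1(Y)$ act on~$V$, and let $c$ be an invariant $n$-cocycle. Choose an equivariant map $\nu\colon\widetilde Y\to V$, not necessarily continuous. Evaluating~$c$ on the $\nu$-images of the vertices of lifted simplices defines a singular cocycle on~$Y$. By the prism homotopy, its class $[c]\in H^n(Y)$ does not depend on~$\nu$.

\subsection{Vertex models}
Let $\iota_{j,i}\colon\{0,1\}^{k-1}\to\{0,1\}^k$ insert~$i$ at position~$j$.

\begin{defi}[vertex model]
A \emph{vertex model} is a sequence of chains $\phi_k\in A_k(\{0,1\}^k)$, where $\phi_0$ is the point and, for all~$k\geq1$:
\begin{itemize}
\item[(V1)] $\partial\phi_k=\sum_{j=1}^k(-1)^j\bigl((\iota_{j,0})_*\phi_{k-1}-(\iota_{j,1})_*\phi_{k-1}\bigr)$.
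\item[(V2)] Each reflection $x_j\mapsto1-x_j$ maps $\phi_k$ to~$-\phi_k$.
\end{itemize}
\end{defi}

Every initial segment with these properties extends to a vertex model. Indeed, the right-hand side of~(V1) is a cycle that changes sign under the reflections. We can fill it and then average the filling, with signs, over the group generated by the reflections.

\begin{prop}[duality]\label{prop:duality}
Let $\phi$ be a vertex model, let $Y$, $V$, $c$ be as above, and let $\alpha\in H_n(Y)$. Then $\sv\alpha\leq|\phi_n|_1\cdot\qsv\alpha$ and
\[ |\langle[c],\alpha\rangle|\leq\sup_{g\colon\{0,1\}^n\to V}|c(g_*\phi_n)|\cdot\qsv\alpha. \]
\end{prop}
\begin{proof}
Replace each $x_0\wedge\dots\wedge x_k$ in~$\phi_k$ by the signed average of the $(k+1)!$ affine singular simplices with these vertices. This gives a singular chain in~$[0,1]^k$ of norm at most~$|\phi_k|_1$. For a singular cube~$Q$, let $\varphi(Q)$ be its image under~$Q$.

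A degenerate cube is invariant under one of the reflections, so $\varphi$ vanishes on it by~(V2). By~(V1), $\varphi$ is a natural chain map. It is the identity in degree~$0$, so by acyclic models it induces the canonical isomorphism~\cite[Lemma~4.4, Remark~4.2]{LPW}. This proves the first estimate. For the second, note that the singular cocycle associated with~$c$ takes the value $c(g_*\phi_n)$ on~$\varphi(Q)$, where $g$ is the restriction of $\nu\circ\widetilde Q$ to the vertices.
\end{proof}

\section{Two vertex models}\label{sec:models}

\subsection{The corner model}
Let $k\in\{2,3,4\}$. Choose a parity and cut off from~$[0,1]^k$ the corner simplex at every vertex of this parity, that is, the convex hull of the vertex and its neighbours. What remains is a diagonal if $k=2$ and a tetrahedron if~$k=3$. If $k=4$, it is a cross-polytope with four pairs $a_i,b_i$ of antipodal vertices. We split it into the eight simplices containing one of its four axes. For the first axis, the corresponding chain is
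\[ \pm\, b_1\wedge(a_1-b_1)\wedge\dots\wedge(a_4-b_4). \]
This is the well-known triangulation of the $4$-cube by $16$ simplices~\cite{mara}.

We obtain $2$, $2$ and $8$ triangulations, respectively. Let $\phi_k$ be the average of their fundamental chains, and let $\phi_1$ be the oriented edge. Each family is invariant under the symmetries of the cube. On each facet, it induces the triangulations of the previous family equally often. Hence (V1) and~(V2) hold, and Proposition~\ref{prop:duality} gives:

\begin{cor}\label{cor:corner}
Let $c$ be an invariant $4$-cocycle on~$V$ such that
\[ |c(x_0,\dots,x_4)|\leq A\quad\text{and}\quad|\overline c(a_1-b_1,\dots,a_4-b_4)|\leq B \]
for all $x_i,a_i,b_i\in V$. Then $|\langle[c],\alpha\rangle|\leq(8A+B)\cdot\qsv\alpha$ for all $\alpha\in H_4(Y)$.
\end{cor}

\subsection{The Whitney model}
For $t\in[0,1]^k$, let $p=p(t)\in\R[\{0,1\}^k]$ be the law of a random vertex~$x$ with independent coordinates and $\Prob(x_j=1)=t_j$. We write $p_j:=\partial p/\partial t_j$ and $q_j:=t_j(1-t_j)$, so that
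\begin{equation}\label{eq:score}
p_j(x)=p(x)\cdot\frac{x_j-t_j}{q_j}
\end{equation}
in the interior of the cube. We set
\[ \psi_k:=k!\int_{[0,1]^k}p\wedge p_1\wedge\dots\wedge p_k\,dt. \]
The coefficients of~$\psi_k$ are the integrals of the Whitney forms~\cite{whitney} over~$p$.

\begin{prop}\label{prop:whitney}
The sequence~$\psi$ is a vertex model, and $|\psi_n|_1\leq\pi^n\sqrt{n!/(n+1)}$.
\end{prop}
\begin{proof}
The substitution $t_j\mapsto1-t_j$ gives~(V2). The coefficient sum of~$p$ is~$1$ and that of~$p_j$ is~$0$. Thus the boundary of the integrand is
\[ p_1\wedge\dots\wedge p_k=\frac1k\sum_{j=1}^k(-1)^{j-1}\frac{\partial}{\partial t_j}\bigl(p\wedge p_1\wedge\dots\wedge\widehat{p_j}\wedge\dots\wedge p_k\bigr), \]
and integration gives~(V1).

Now let $k=n$. By~\eqref{eq:score}, the coefficient of an $(n+1)$-set~$s$ in the integrand is $\pm p^s\Delta_s$. Here $p^s:=\prod_{x\in s}p(x)$, and $\Delta_s$ is the determinant of the values on~$s$ of the functions $1$ and~$(x_j-t_j)/q_j$. These functions are orthogonal in~$L^2(p)$, with squared norms $1$ and~$1/q_j$. Hence $\sum_sp^s\Delta_s^2=\prod_jq_j^{-1}$ by the Cauchy--Binet formula. Moreover, $\sum_sp^s\leq1/(n+1)!$. Therefore,
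\[ \sum_sp^s|\Delta_s|\leq\frac1{\sqrt{(n+1)!}}\prod_jq_j^{-1/2}. \]
The claim follows from $\int_0^1q_j^{-1/2}\,dt_j=\pi$.
\end{proof}

\subsection{Labelled cubes}
For an oriented $n$-simplex~$\sigma$, viewed as a set of $n+1$ vertices, let $\ori_\sigma$ be the $n$-cocycle on~$\sigma$ with value~$1$ on the positive generator. On such cocycles, the Whitney model is much smaller than its norm. The entropy step below is a standard argument for Boolean functions (compare~\cite{IMR}).

\begin{prop}[labelled cubes]\label{prop:labels}
Let $n\geq3$ and $g\colon\{0,1\}^n\to\sigma$. Then
\[ |\ori_\sigma(g_*\psi_n)|\leq7^n(\log n)^{3n/2}, \]
and the left-hand side is zero unless $g$ is surjective.
\end{prop}
\begin{proof}
The last assertion is clear, so let $g$ be surjective. Put $P:=g_*p\in\R^{n+1}$. Then
\[ \ori_\sigma(g_*\psi_n)=\pm\, n!\int_{[0,1]^n}\det\Bigl(P,\frac{\partial P}{\partial t_1},\dots,\frac{\partial P}{\partial t_n}\Bigr)\,dt. \]
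Fix an interior point~$t$. Let $m_{ij}:=\Prob(x_j=1\mid g(x)=i)$ and $w_j:=\sum_iP_i(m_{ij}-t_j)^2$. As $w_j$ is the variance of a conditional expectation of~$x_j$, we have $w_j\leq q_j$.

By~\eqref{eq:score}, $\partial P_i/\partial t_j=P_i(m_{ij}-t_j)/q_j$. Divide row~$i$ by~$\sqrt{P_i}$ and apply Hadamard's inequality to the columns. Since $\prod_iP_i\leq n^{-n}$, we get for all $\varepsilon\in(0,1]$ that
\[ |\det|\leq n^{-n/2}\prod_j\frac{\sqrt{w_j}}{q_j}\leq n^{-n/2}\prod_jw_j^{(1-\varepsilon)/2}\,q_j^{\varepsilon/2-1}. \]
Let $I$ denote mutual information. Pinsker's inequality and the independence of the coordinates give
\[ 2\sum_jw_j\leq\sum_jI(x_j;g(x))\leq I(x;g(x))\leq\log(n+1)\leq2\log n. \]
Thus $\prod_jw_j\leq\lambda^n$, where $\lambda:=(\log n)/n$. Take $\varepsilon:=1/\log n$. Then $\lambda^{(1-\varepsilon)/2}\leq\sqrt{e\lambda}$ and
\[ \int_0^1q_j^{\varepsilon/2-1}\,dt_j\leq\int_0^1\bigl(t^{\varepsilon/2-1}+(1-t)^{\varepsilon/2-1}\bigr)\,dt=4\log n. \]
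Altogether we obtain the bound $n!\,n^{-n}(4\sqrt e)^n(\log n)^{3n/2}$, and $4\sqrt e<7$.
\end{proof}

\section{Products of surfaces}\label{sec:products}

Let $\Or$ be the $2$-cocycle on~$S^1=\partial\hyp^2$ whose value $\pm1$ is the cyclic orientation of three distinct points. Let $\Or_1$ and $\Or_2$ be its two pull-backs to $V:=S^1\times S^1$, and let $\Theta$ be the alternation of the cup product $\Or_1\cup\Or_2$.

\begin{thm}[Bucher-Karlsson~\cite{bucher}]\label{thm:bucher}
We have $|\Theta(x_0,\dots,x_4)|\leq2/3$ for all $x_i\in V$. Moreover, oriented closed surfaces satisfy $\sv{\Sigma\times\Sigma'}=3/2\cdot\sv\Sigma\cdot\sv{\Sigma'}$.
\end{thm}

\begin{lem}[cross-polytopes in the product]\label{lem:crossproduct}
For all $a_i,b_i\in V$ we have $|\overline\Theta(a_1-b_1,\dots,a_4-b_4)|\leq4$.
\end{lem}
\begin{proof}
Let $\omega_i:=\overline{\Or_i}$, and let $\omega_1\wedge\omega_2$ be the usual sum over the six shuffles. Let $\Theta'$ be the cocycle with $\overline{\Theta'}=\frac16\,\omega_1\wedge\omega_2$. We have
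\[ (\Or_1\cup\Or_2)(x_0,\dots,x_4)=\omega_1(x_0-x_2,x_1-x_2)\cdot\omega_2(x_3-x_2,x_4-x_2). \]
The signed average of this expression over the $24$ permutations fixing the index~$2$ is
\[ \tfrac16(\omega_1\wedge\omega_2)(x_0-x_2,x_1-x_2,x_3-x_2,x_4-x_2)=\Theta'(x_2,x_0,x_1,x_3,x_4). \]
This equals $\Theta'(x_0,\dots,x_4)$, which is already alternating. Hence $\Theta=\Theta'$. Finally,
\[ |\omega_i(a-b,a'-b')|=|\Or_i(b,a,a')-\Or_i(b,a,b')|\leq2. \]
So each of the six shuffle terms has absolute value at most~$4$.
\end{proof}

\begin{cor}\label{cor:product}
Oriented closed connected surfaces $\Sigma,\Sigma'$ of genus at least~$2$ satisfy
\[ \qsv{\Sigma\times\Sigma'}\geq\frac3{28}\cdot\sv\Sigma\cdot\sv{\Sigma'}=\frac1{14}\cdot\sv{\Sigma\times\Sigma'}>0. \]
\end{cor}
\begin{proof}
Choose hyperbolic metrics. As $\pi\cdot\Or$ is the signed area of ideal triangles, we have $\langle[\Or],[\Sigma]\rangle=\vol(\Sigma)/\pi=\sv\Sigma$. Alternation does not change cohomology classes, so $\langle[\Theta],[\Sigma\times\Sigma']\rangle=\sv\Sigma\cdot\sv{\Sigma'}$. Now apply Corollary~\ref{cor:corner} with $A=2/3$ and $B=4$, for which $8A+B=28/3$.
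\end{proof}

\section{Hyperbolic $4$-manifolds}\label{sec:hyp}

We use the Klein model, in which the volume density of~$\hyp^n$ is $(1-|x|^2)^{-(n+1)/2}$. The signed volume~$\Vol$ of geodesic simplices is a $4$-cocycle on~$\overline{\hyp^4}$.

\subsection{Regular polytopes}
The volumes of regular ideal cubes are known~\cite{marshall,smith}; we recall the computation in dimension~$4$. By Poincar\'e's formula~\cite[Chapter~7]{AVS}, a convex polytope in~$\hyp^4$ has volume $\frac{4\pi^2}3\sum_F(-1)^{\dim F}\gamma(F)$. The sum runs over all faces, including the polytope itself, and $\gamma(F)$ is the normalised interior angle. Ideal vertices contribute zero.

For the regular ideal simplex and cube, the vertex figure is a regular Euclidean tetrahedron. So the angle is $\vartheta/(2\pi)$ at each $2$-face and $(3\vartheta-\pi)/(4\pi)$ at each edge. Counting faces gives
\begin{equation}\label{eq:volumes}
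v_4=\frac{2\pi}3(2\pi-5\vartheta)=0.26889\ldots,\qquad u_4=\frac{4\pi}3(5\pi-12\vartheta)=3.9225\ldots
\end{equation}
Placing a vertex at infinity in the half-space model shows that the corner simplices of the regular ideal cube are regular. Hence the regular ideal cross-polytope has volume $u_4-8v_4$.

\subsection{Cones over ideal tetrahedra}
Let $T\subset\R^3$ be a regular tetrahedron inscribed in the unit sphere, and write $s=s(y):=1-|y|^2$. Then
\begin{equation}\label{eq:integrals}
\int_Ts^{-2}\,dy=v_3,\qquad\int_Ts^{-3/2}\,dy=3v_4,\qquad\int_Ts^{-1}\,dy=\frac23v_3.
\end{equation}
The first formula comes from the Klein model and the second from the half-space model. For the third, apply the divergence theorem to~$y/s$, which has divergence $s^{-1}+2s^{-2}$. Each of the four faces lies at distance~$1/3$ from the origin. The integral of~$s^{-1}$ over a face is~$2v_3$, by rescaling and the half-space model of~$\hyp^3$. So the total flux is~$8v_3/3$.

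For $h\in[0,1]$ and $\beta:=\sqrt{1-h^2}$, we set
\[ \eta(w):=1-\frac{w^2}{(1+w)^2},\quad F_h(s):=s^{-3/2}\,\eta(\beta\sqrt s),\quad U(h):=\frac h3\int_TF_h(s)\,dy. \]

\begin{lem}[regular bases are optimal]\label{lem:cone}
Let $x_1,\dots,x_4\in S^3$ be linearly independent, and let $h$ be the Euclidean distance of their affine span from~$0$. Then $|\Vol(0,x_1,\dots,x_4)|\leq U(h)$. Equality holds if the~$x_i$ span a regular Euclidean tetrahedron.
\end{lem}
\begin{proof}
Parametrise the affine span by $y\mapsto h\mathbf n+\beta y$, where $\mathbf n$ is a unit normal and $y\in\mathbf n^\perp\cong\R^3$. The~$x_i$ correspond to unit vectors~$y_i$, which span a tetrahedron~$\tau$. For $w\in(0,1]$ we have
\[ \int_0^1\frac{r^3\,dr}{(1-r^2(1-w^2))^{5/2}}=\frac{1+2w}{3w^3(1+w)^2}=\frac{\eta(w)}{3w^3}. \]
Radial integration, with Jacobian $h\beta^3r^3$ and $w=\beta\sqrt s$, shows that the cone has volume $\frac h3\int_\tau F_h(s)\,dy$. It remains to prove $\int_\tau F_h(s)\,dy\leq\int_TF_h(s)\,dy$.

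Let $K:=v_3^{-1}\int_TF_h(s)\,dy$ and $f(s):=F_h(s)-Ks^{-2}$, so that $\int_Tf(s)\,dy=0$. From $\eta(w)\geq1-w/4$, \eqref{eq:integrals}, $v_4>0.2688$ and $v_3<1.015$, we obtain
\[ K\geq\frac{3v_4}{v_3}-\frac16>0.627>\frac58. \]
Hence $s^{-3/2}-Ks^{-2}$ is concave on~$(0,1]$. The function~$f$ arises from it by subtracting $\beta^2s^{-1/2}(1+\beta\sqrt s)^{-2}$. This term is convex, being a product of positive, decreasing, convex functions. Thus $f$ is concave.

We now symmetrise as in~\cite{HM}. In barycentric coordinates~$\lambda$ on~$\tau$, we have $s=\sum_{i\neq j}\lambda_i\lambda_j(1-\langle y_i,y_j\rangle)$. The average over all permutations of the~$\lambda_i$ is $\zeta$ times the corresponding expression for~$T$, where $\zeta:=1-|\frac14\sum_iy_i|^2\in(0,1]$. By Jensen's inequality, $\int_\tau f(s)\,dy$ is at most a positive multiple of $\int_Tf(\zeta s)\,dy$.

The function $w\eta(w)$ has derivative $(1+3w)/(1+w)^3>0$. So $s^2f(s)$ is increasing, and $f(\zeta s)\leq\zeta^{-2}f(s)$. It follows that $\int_\tau f(s)\,dy\leq0$, that is,
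\[ \int_\tau F_h(s)\,dy\leq K\int_\tau s^{-2}\,dy\leq Kv_3=\int_TF_h(s)\,dy.\qedhere \]
\end{proof}

The regular ideal cross-polytope consists of $16$ such cones with $h=1/2$. Hence
\begin{equation}\label{eq:sixteen}
16\cdot U(1/2)=u_4-8v_4.
\end{equation}

\begin{lem}[tangent estimate]\label{lem:tangent}
There is a $\kappa>0$ such that $U(h)\leq U(1/2)+\kappa\,(h^2-1/4)$ for all $h\in[0,1]$.
\end{lem}
\begin{proof}
Fix $s\in(0,1]$. For $z\in[0,1]$, put $w:=\sqrt{s(1-z)}$ and $G(z):=\eta(w)$. Then
\[ G'(z)=\frac s{(1+w)^3}\quad\text{and}\quad G''(z)=\frac{3s^2}{2w(1+w)^4}. \]
In particular, $G''$ is positive and increasing on~$[0,1)$. Let $G_0:=G(1/4)$ and $G_1:=G'(1/4)$. By Taylor's formula,
\[ G(z)=G_0+G_1(z-\tfrac14)+E(z)(z-\tfrac14)^2 \]
with $E$ positive and increasing. Therefore,
\begin{multline*}
\tfrac12G_0+(G_0+\tfrac12G_1)(h^2-\tfrac14)-hG(h^2)\\
=(h-\tfrac12)^2\bigl[G_0-G_1(h+\tfrac12)-hE(h^2)(h+\tfrac12)^2\bigr].
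\end{multline*}
The bracket decreases in~$h$. So both sides are non-negative on~$[0,1]$ if they are at $h=1$. There, with $w_0:=\sqrt{3s}/2<1$, the left-hand side is
\[ \frac54G_0+\frac38G_1-1=\frac14-\frac{w_0^2}{(1+w_0)^2}\Bigl(\frac54-\frac1{2(1+w_0)}\Bigr)\geq\frac14-\frac14\cdot1=0. \]
Multiplying the resulting inequality by $s^{-3/2}/3$ and integrating over~$T$ proves the lemma.
\end{proof}

\subsection{Cross-polytopes of maximal volume}

\begin{prop}\label{prop:crosshyp}
For all $a_i,b_i\in S^3=\partial\hyp^4$ we have
\[ |\overline{\Vol}(a_1-b_1,\dots,a_4-b_4)|\leq u_4-8v_4. \]
\end{prop}
\begin{proof}
We may assume $a_i\neq b_i$ for all~$i$. Suppose first that some point~$o$ occurs four times among the eight. Then it occurs in every pair, and $o\wedge(a_1-b_1)\wedge\dots\wedge(a_4-b_4)$ is a single simplex up to sign. Its volume is at most $v_4<u_4-8v_4$.

Otherwise, the sum of the eight Busemann functions is convex and has positive asymptotic slope along every ray. It thus has a minimum, the conformal barycentre~\cite{DE}. We move this point to~$0$ by an isometry. The gradient vanishes there, which means that $\sum_i(a_i+b_i)=0$.

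For $x_1,\dots,x_4\in S^3$ with centroid~$\bar x$, we have
\[ |\Vol(0,x_1,\dots,x_4)|\leq U(1/2)+\kappa\,(|\bar x|^2-1/4). \]
For linearly independent points, this follows from Lemmas~\ref{lem:cone} and~\ref{lem:tangent}, because $h\leq|\bar x|$. For dependent points, it follows from Lemma~\ref{lem:tangent} with $h=0$.

Using $0$ as cone point, the quantity to be estimated is a signed sum of $16$ such volumes, one for each choice of $x_i\in\{a_i,b_i\}$. The average of~$|\bar x|^2$ over these choices is
\[ \frac1{16}\Bigl(\Bigl|\sum_i\frac{a_i+b_i}2\Bigr|^2+\sum_i\Bigl|\frac{a_i-b_i}2\Bigr|^2\Bigr)\leq\frac14. \]
So the sum is at most $16\cdot U(1/2)$ in absolute value, and we conclude by~\eqref{eq:sixteen}.
\end{proof}

\begin{cor}\label{cor:hyp}
Every oriented closed hyperbolic $4$-manifold~$M$ satisfies $\qsv M=\vol(M)/u_4$.
\end{cor}
\begin{proof}
We may assume that $M$ is connected. Geodesic straightening gives $\langle[\Vol],[M]\rangle=\vol(M)$. The class~$[\Vol]$ does not depend on the equivariant map $\widetilde M\to\overline{\hyp^4}$, so we may choose one with values in~$S^3$. Corollary~\ref{cor:corner} with $A=v_4$ and $B=u_4-8v_4$ then yields $\vol(M)\leq u_4\cdot\qsv M$. The reverse inequality is part of Theorem~\ref{thm:known}.
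\end{proof}

\begin{rem}
Combined with~\cite[Theorem~6.13]{LPW}, this gives $v_4^\square=u_4$: the regular ideal cube realises the supremum of the volumes of geodesic $4$-cubes. The lower bound~$15v_4$ listed in~\cite[Example~6.11]{LPW} is therefore slightly too large. The number~$15$ is $u_4/v_4$ rounded up, as in Smith's bound for triangulations~\cite{smith}.
\end{rem}

\section{Systolic pseudomanifolds}\label{sec:systolic}

Let $n\geq4$. Januszkiewicz and \'Swi\k{a}tkowski constructed a finite connected oriented simplicial $n$-pseudomanifold~$Y$ whose universal covering~$X$ is $20$-systolic~\cite[Section~19]{JS}. Let $V$ be the vertex set of~$X$ and let $d$ be the path metric of the $1$-skeleton. We use only the following properties; see~\cite[Sections~1 and~7]{JS} and \cite[Section~2]{OP}.
\begin{itemize}
\item[(S1)] The complex~$X$ is flag, and its $1$-skeleton has no induced cycle of length between $4$ and~$19$.
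\item[(S2)] For each simplex~$\sigma$ and each $t\geq0$, the set $\{x\in V\mid d(x,\sigma)\leq t\}$ contains all geodesics between its elements.
\end{itemize}
The $n$-simplices of~$X$ are called \emph{chambers}. By~(S1), cliques have at most $n+1$ vertices. We write $x\simeq y$ if $x$ and $y$ are equal or adjacent.

We will retract~$V$ randomly onto each chamber and add up the pulled-back orientation cocycles. The point is that the vertices of a cube are mapped onto only few chambers.

\subsection{Descending to a chamber}
Fix a chamber~$\sigma$, and call $h(x):=d(x,\sigma)$ the \emph{height} of~$x$.

\begin{lem}[short detours]\label{lem:detour}
Let $h(a)=h(b)=t$. If $a$ and $b$ are joined by a walk of length at most~$7$ whose interior vertices have height greater than~$t$, then $a\simeq b$.
\end{lem}
\begin{proof}
This is clear for $t=0$. For $t\geq1$, choose neighbours of $a$ and~$b$ of height $t-1$. Their distance is at most~$9$. By~(S2), there is a second walk from $a$ to~$b$, of length at most~$11$, whose interior vertices have height less than~$t$. Shorten both walks to induced paths. No edge joins their interiors. If $a\not\simeq b$, they form an induced cycle of length between $4$ and~$18$, contradicting~(S1).
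\end{proof}

For $h(x)\geq1$, let $D(x)$ be the set of neighbours of~$x$ of height $h(x)-1$. By Lemma~\ref{lem:detour}, $D(x)\cup\{x\}$ is a clique, so $1\leq|D(x)|\leq n$.

If $x\simeq y$ and $h(x)=h(y)\geq1$, then $D(x)$ and $D(y)$ are \emph{nested}, that is, one contains the other (compare~\cite[Lemma~3.1]{osajda}). Otherwise, vertices $a\in D(x)\setminus D(y)$ and $b\in D(y)\setminus D(x)$ would be adjacent by Lemma~\ref{lem:detour}, and $a,x,y,b$ would be an induced $4$-cycle.

Consequently, if $K$ is a clique of constant positive height, then $D(K):=\bigcup_{x\in K}D(x)$ equals $D(x)$ for some $x\in K$. So for $0\leq t\leq h(x)$, the set
\[ K_t(x):=D^{h(x)-t}(\{x\}) \]
is a clique of height~$t$, and $K_0(x)$ is a proper subset of~$\sigma$.

\begin{lem}[geodesics]\label{lem:geodesic}
Let $\gamma$ be a geodesic from $x$ to~$y$, and let $m:=d(\gamma,\sigma)$.
\begin{enumerate}
\item For $m\leq t\leq h(x)$, let $x_t$ be the first vertex of height~$t$ on~$\gamma$. Then $x_t\simeq a$ for all $a\in K_t(x)$.
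\item If $m\geq1$, then $K_{m-1}(x)\cup K_{m-1}(y)$ is a clique.
\end{enumerate}
\end{lem}
\begin{proof}
Subsegments of~$\gamma$ of constant height have length at most~$3$. This is clear at height~$0$. At positive height, extend a subsegment of length~$4$ by a descending edge at each end. Lemma~\ref{lem:detour} then shows that its endpoints have distance at most~$3$, which is impossible.

\emph{Ad~1.} We use downward induction, the case $t=h(x)$ being trivial. By~(S2), $\gamma$ has constant height from~$x_{t+1}$ up to the predecessor of~$x_t$. Given $a\in K_t(x)$, choose a neighbour $a^+\in K_{t+1}(x)$. Lemma~\ref{lem:detour} applies to the walk $a,a^+,x_{t+1},\dots,x_t$, which has length at most~$6$.

\emph{Ad~2.} Let $y_m$ be the last vertex of height~$m$ on~$\gamma$. By~(S2), the height is constant between $x_m$ and~$y_m$. By the first part, any $a\in K_{m-1}(x)$ and $b\in K_{m-1}(y)$ are joined by a walk $a,a^+,x_m,\dots,y_m,b^+,b$ of length at most~$7$. Apply Lemma~\ref{lem:detour} again.
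\end{proof}

\begin{defi}[random retraction]
Give the vertices of~$X$ independent uniform weights in~$[0,1]$. Starting from $x\in V$, repeatedly pass from the current vertex~$z$ to the lightest element of~$D(z)$, until $\sigma$ is reached. The endpoint is denoted by $r_\sigma(x)\in K_0(x)$.
\end{defi}

\begin{lem}\label{lem:retraction}
The map $r_\sigma$ is the identity on~$\sigma$, and $r_\sigma(\tau)\neq\sigma$ for every chamber $\tau\neq\sigma$. If $\gamma$ is a geodesic from $x$ to~$y$ and $m=d(\gamma,\sigma)$, then
\[ \Prob\bigl(r_\sigma(x)\neq r_\sigma(y)\bigr)\leq(1-1/n)^{m-1}. \]
\end{lem}
\begin{proof}
Let $K$ be the set of vertices of~$\tau$ of maximal height $t\geq1$. The other vertices of~$\tau$ lie in~$D(K)$. So $r_\sigma(\tau)\subset D^t(K)$, which has at most $n$ elements.

For the estimate, we may assume $m\geq2$. By Lemma~\ref{lem:geodesic}, the two trajectories are at equal or adjacent vertices at height $m-1$. In each further step, the two sets to choose from are nested, so this relation persists. The trajectories merge if the lightest element of the larger set lies in the smaller one. The weights at the next height are independent of the previous steps, so this has conditional probability at least~$1/n$. There are $m-1$ such steps.
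\end{proof}

\subsection{Counting chambers}
Let $S\subset V$ be finite. For each $(x,y)\in S^2$, fix a geodesic~$\gamma_{xy}$ from $x$ to~$y$. Let $H$ be the union of all induced paths of length at most~$7$ that have both ends on a common~$\gamma_{xy}$. Paths of length~$0$ are allowed. The set~$H$ is finite and contains~$S$.

\begin{lem}[locating chambers]\label{lem:locate}
If $\sigma=\bigcup_{x\in S}K_0(x)$, then $\sigma\subset H$.
\end{lem}
\begin{proof}
Let $v\in\sigma\setminus S$. Among the $x\in S$ with $v\in K_0(x)$, choose one with $K_0(x)$ maximal; then $h(x)\geq1$. Choose $w\in\sigma\setminus K_0(x)$ and $y\in S$ with $w\in K_0(y)$. By maximality, $K_0(x)$ and $K_0(y)$ are not nested.

Choose $a\in K_1(x)$ with $D(a)=K_0(x)$. If $h(y)\geq1$, also choose $b\in K_1(y)$ with $D(b)=K_0(y)$; then $a\not\simeq b$. It follows that $d(\gamma_{xy},\sigma)\leq1$, since otherwise $K_1(x)\cup K_1(y)$ would be a clique by Lemma~\ref{lem:geodesic}.

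If $h(x)=1$, put $x':=x=a$ and $L:=\{a\}$. Otherwise, let $x'$ be the first vertex of height~$2$ on~$\gamma_{xy}$, choose a neighbour $a^+\in K_2(x)$ of~$a$, and put $L:=\{x',a^+,a\}$. By Lemma~\ref{lem:geodesic}, $L$ is connected. If $h(y)\geq1$, define $y'$ and a set~$R\ni b$ in the same way from the other end of~$\gamma_{xy}$. If $h(y)=0$, put $y':=y=w$ and $R:=\emptyset$.

The sets $L$ and $R$ are disjoint and not joined by an edge. Otherwise, there would be a walk of length at most~$5$ from $a$ to~$b$ with interior at height~$2$, and Lemma~\ref{lem:detour} would give $a\simeq b$. Moreover, $w$ has no neighbour in~$L$.

Consider the subgraph induced on $L\cup\{v\}\cup R$ if $v\in K_0(y)$, and on $L\cup\{v,w\}\cup R$ otherwise. It is connected, has at most eight vertices, and $v$ separates $x'$ from~$y'$ in it. A shortest path from $x'$ to~$y'$ in this subgraph is induced and contains~$v$. Thus $v\in H$.
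\end{proof}

\begin{lem}\label{lem:ball}
A ball of integer radius~$\varrho$ around a vertex contains at most $\bigl(8n^7|S|^2(2\varrho+15)^2\bigr)^2$ chambers that lie in~$H$.
\end{lem}
\begin{proof}
Consider the induced paths of length at most~$7$ between given vertices $u\neq u'$. Their second vertices form a clique. Indeed, two distinct non-adjacent ones would be joined by a walk of length at most~$12$ whose interior avoids~$u$ and its neighbours. Shortening this walk and adding~$u$ would contradict~(S1). So there are at most $n$ second vertices, and by induction on the length there are at most $n^7$ such paths.

A geodesic has at most $2\varrho+15$ vertices within distance~$7$ of the ball. Hence the ball contains at most $8n^7|S|^2(2\varrho+15)^2$ vertices of~$H$.

Finally, chambers are maximal cliques, and a graph with $N\geq1$ vertices and no induced $4$-cycle has at most $N^2$ maximal cliques~\cite{farber}. We recall the reason. If $K\ni v$ is a maximal clique and $K\setminus\{v\}$ is not maximal after deleting~$v$, then $K\setminus\{v\}$ is the set of common neighbours of~$v$ and some vertex not adjacent to~$v$. So deleting a vertex lowers the number of maximal cliques by less than~$N$.
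\end{proof}

\begin{prop}[few chambers are covered]\label{prop:count}
There is an absolute constant~$C_0$ such that, for every finite $S\subset V$,
\[ \sum_\sigma\Prob\bigl(r_\sigma(S)=\sigma\bigr)\leq C_0\cdot n^{19}\cdot|S|^7. \]
Only finitely many terms are non-zero.
\end{prop}
\begin{proof}
If $r_\sigma(S)=\sigma$, then $\sigma\subset H$ by Lemma~\ref{lem:locate}, and some $x,y,z\in S$ have distinct images under~$r_\sigma$. Fix such a triple. Let $m$ be the largest of the distances from~$\sigma$ to $\gamma_{xy}$, $\gamma_{xz}$ and~$\gamma_{yz}$. By Lemma~\ref{lem:retraction}, the three images are distinct with probability at most $(1-1/n)^{m-1}$.

Put $\ell:=(d(x,y)+d(x,z)-d(y,z))/2$, and let $o$ be the vertex of~$\gamma_{xy}$ at distance~$\lfloor\ell\rfloor$ from~$x$. Each $v\in\sigma$ is within distance $m+1$ of all three geodesics. So for each of the three pairs~$(u,u')$,
\[ d(u,u')\leq d(u,v)+d(v,u')\leq d(u,u')+2(m+1). \]
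These inequalities imply $|d(x,v)-\ell|\leq2(m+1)$. Comparing with a point of~$\gamma_{xy}$ nearest to~$v$, we get $d(v,o)\leq4m+5$. By Lemma~\ref{lem:ball}, the sum is therefore at most
\[ |S|^3\sum_{m\geq0}(1-1/n)^{m-1}\bigl(8n^7|S|^2(8m+25)^2\bigr)^2. \]
The claim follows from $\sum_{m\geq0}(m+1)^4(1-1/n)^m\leq24n^5$.
\end{proof}

\subsection{The fundamental cocycle}

\begin{thm}\label{thm:pseudo}
There is an absolute constant~$C$ such that
\[ \qsv{[Y]}>0\quad\text{and}\quad\sv{[Y]}\leq(C\log n)^{3n/2}\cdot\qsv{[Y]}. \]
\end{thm}
\begin{proof}
Orient the chambers by lifting the orientation of~$Y$, and set
\[ c:=\sum_\sigma\mathbb E\bigl[r_\sigma^*\ori_\sigma\bigr]. \]
By Proposition~\ref{prop:count}, this sum is finite on every chain. So $c$ is an $n$-cocycle on~$V$. It is $\pi_1(Y)$-invariant because the law of the weights is. By Lemma~\ref{lem:retraction}, $c$ has value~$1$ on every positively oriented chamber.

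Let $N$ be the number of $n$-simplices of~$Y$. Choosing the equivariant map $X\to V$ to be the identity on~$V$, we see that $\langle[c],[Y]\rangle=N\geq\sv{[Y]}$.

Let $g\colon\{0,1\}^n\to V$ have image~$S$. Propositions~\ref{prop:labels} and~\ref{prop:count} give
\begin{align*}
|c(g_*\psi_n)|&\leq7^n(\log n)^{3n/2}\sum_\sigma\Prob\bigl(r_\sigma(S)=\sigma\bigr)\\
&\leq C_0\,n^{19}\,2^{7n}\,7^n(\log n)^{3n/2}\leq(C\log n)^{3n/2}
\end{align*}
for a suitable absolute constant~$C$. Thus $N\leq(C\log n)^{3n/2}\cdot\qsv{[Y]}$ by Proposition~\ref{prop:duality}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:four} and Theorem~\ref{thm:high}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Theorem~\ref{thm:known} and Corollary~\ref{cor:hyp}, the quotient for a hyperbolic $4$-manifold is~$u_4/v_4$. Its value is given by~\eqref{eq:volumes}. The second part is Corollary~\ref{cor:product}.

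The inequality $u_4/v_4>14$ is equivalent to $\vartheta>9\pi/23$, and indeed $\vartheta>1.2309$ while $9\pi/23<1.2294$. Oriented closed hyperbolic manifolds exist in all dimensions at least~$2$~\cite{borel}. So the quotient is not constant in dimension~$4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
\emph{Ad~1.} Combine Propositions~\ref{prop:duality} and~\ref{prop:whitney}.

\emph{Ad~2.} In the Klein model, hyperbolic volume is at least Euclidean volume, so $u_n\geq(2/\sqrt n)^n$. Theorem~\ref{thm:known}, $v_n\leq\pi/(n-1)!$ and $n!\geq(n/e)^n$ give
\[ \frac{\sv M}{\qsv M}\geq\frac{u_n}{v_n}\geq\frac{2^n\,n!}{\pi n\cdot n^{n/2}}\geq\frac{(2/\sqrt e)^n}{\pi n}\cdot\sqrt{n!}. \]

\emph{Ad~3.} Let $Y$ be as in Section~\ref{sec:systolic}. It is a finite connected complex and $n\geq4$. By Thom's theorem and surgery~\cite[Theorem~3.1]{CL}, there are an oriented closed connected $n$-manifold~$M$, a rational number $a\neq0$ and a map $f\colon M\to Y$ such that $f_*[M]=a\cdot[Y]$ and $\pi_1(f)$ is an isomorphism. By Gromov's mapping theorem~\cite[Section~3.1]{vbc}, such a map is isometric for the ordinary semi-norm. Therefore,
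\[ \sv M=|a|\cdot\sv{[Y]}\quad\text{and}\quad\qsv M\geq|a|\cdot\qsv{[Y]}. \]
The claim now follows from Theorem~\ref{thm:pseudo} and $\sv M\geq\qsv M$.

Finally, the lower bound in the second part is $n^{n/2+o(n)}$, while the upper bound in the third is~$n^{o(n)}$. So the quotient is not constant once $n$ is large enough.
\end{proof}

\end{document}
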